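\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{\max}}

\title{A heat-kernel proof of global existence\\
for the chemotaxis system with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujie and Senba proved that the system $u_t=\Delta(\gamma(v)u)$,
$v_t=\Delta v-v+u$ has global classical solutions in dimensions $n\ge3$ when
the motility $\gamma$ decreases to zero. We give a two-page proof. Apart from
the local theory, it uses only Duhamel's formula and the Gaussian bounds for
the ordinary Neumann heat kernel. It needs no Krylov--Safonov or De Giorgi
theory, no Schauder or $L^p$ estimates, no evolution operators and no Moser
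iteration. It applies to every smooth positive motility that is bounded above.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain. We consider
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u),\qquad v_t=\Delta v-v+u
   &\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0,\qquad v(0)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
with initial data
\begin{equation}\label{ini}
u_0,v_0\in W^{1,p_0}(\Omega)\ \text{ for some }p_0>n,\qquad
u_0,v_0\ge0,\qquad u_0\not\equiv0.
\end{equation}

\begin{theorem}\label{main}
Let $\gamma\in C^3[0,\infty)$ be positive and bounded above. For all data
satisfying \eqref{ini}, problem \eqref{P} has a unique global classical
solution
\[
(u,v)\in\bigl(C^0([0,\infty);W^{1,p_0}(\Omega))\cap
C^{2,1}(\Ob\times(0,\infty))\bigr)^2 .
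\]
\end{theorem}

This contains the main theorem of Fujie and Senba \cite[Theorem 1.1]{FS},
which is the case $n\ge3$, $\gamma'\le0$, $\lim_{s\to\infty}\gamma(s)=0$.

\paragraph{Previous results.}
Fujie and Jiang \cite{FJ} bounded $v$ by comparing it with
$w=(1-\Delta)^{-1}u$, and obtained global existence for $n=2$. Fujie and Senba
\cite{FS} treated $n\ge3$. Jiang, Lauren\c{c}ot and Zhang \cite{JLZ} treated a
more general system in all dimensions. Xiao and Jiang \cite{XJ} removed
monotonicity, assuming either $\limsup_{s\to\infty}\gamma(s)<1$ or
$0<\inf\gamma\le\sup\gamma<\infty$. Jiang and Lauren\c{c}ot \cite{JL} covered
the cases $\liminf_{s\to\infty}\gamma(s)>1$ and $\gamma'\ge0$. These later
papers also prove bounds uniform in time and admit certain unbounded
motilities; we do not address those questions.

All the proofs for $n\ge3$ that we know follow the scheme in the middle column
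of the table below (see the outline in \cite[Section 1]{XJ}). The shortest of
them is that of \cite{FS}. The recent simplification by Sun and Jiang \cite{SJ}
concerns a different system, with indirect signal production.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.21\textwidth}p{0.40\textwidth}p{0.29\textwidth}}
\hline
Step&Earlier proofs&This paper\\ \hline
1. $v$ is bounded
&an elliptic and a nonlinear parabolic comparison argument \cite{FJ,XJ}
&one Duhamel inequality, \eqref{A}\\
2. Regularity of a potential of $u$
&Krylov--Safonov estimate up to the boundary \cite{FS}, or De Giorgi classes
\cite{JLZ,XJ}
&comparison of two adjacent time integrals, \eqref{hole}\\
3. $v$ is H\"older
&Schauder theory for $(1-\Delta)^{-1}v$
&\eqref{A} again\\
4. $u$ is bounded
&evolution operators in $L^p$, then Moser iteration or energy estimates
&Duhamel's formula with a frozen coefficient\\ \hline
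\end{tabular}
\end{center}

\paragraph{What is new.}
The contribution is the proof in Section~\ref{sec:proof}. Each tool in the
middle column is replaced by a short computation, given in full, and no a
priori estimate from the papers above is quoted. The main point is that a
single inequality, $e^{r\Delta}\le H e^{\lambda r\Delta}$, yields both the
bound on $v$ and its H\"older exponent. As a by-product, Theorem~\ref{main}
covers motilities such as $\gamma(s)=e^{-s}+2\sin^2s$, which satisfy none of
the hypotheses listed above.

\paragraph{Borrowed ideas.}
The primitive $U=\int_0^t\gamma(v)u$, which replaces $w$, is a known device
for reaction--diffusion systems; see Fellner, Morgan and Tang \cite{FMT}.
Bouton, Desvillettes and Dietert \cite{BDD} use its monotonicity in time to
compare it with solutions of heat equations. They obtain H\"older continuity
without the Krylov--Safonov theorem, through decay of oscillation on local
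cylinders and heat kernels with mixed boundary conditions. Our Step 2 starts
from the same kind of comparison but needs no localization. It applies
Widman's hole-filling trick \cite{Wid} in the time variable of the semigroup.
Comparing heat kernels of different diffusivities is also an old idea in
reaction--diffusion theory \cite{MP}, and freezing coefficients is classical.

\section{The two standard inputs}

\paragraph{Local theory.}
Problem \eqref{P} is a triangular quasilinear parabolic system, so Amann's
theory applies \cite[Sections 14--15]{Am}; see also
\cite[Proposition 2.1]{JLZ}. For positive $\gamma\in C^3[0,\infty)$ and data
\eqref{ini}, there is a unique maximal classical solution, with the regularity
of Theorem~\ref{main} on an interval $[0,\tm)$. It is positive for $t>0$. If
$\tm<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_\infty$ is unbounded on $[0,\tm)$.

\paragraph{The heat kernel.}
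Let $S(t)=e^{t\Delta}$ be the Neumann heat semigroup of $\Omega$, with kernel
$K(t,x,y)$. It preserves order, and $S(t)1=1$. There are constants $C_0>0$ and
$c_1>c_2>0$ such that, for $0<t\le1$ and $x,y\in\Ob$,
\begin{equation}\label{G}
K\ge C_0^{-1}t^{-n/2}e^{-c_1|x-y|^2/t},\qquad
K+\sqrt t\,|\nabla_xK|+t\,|\partial_tK|\le C_0\,t^{-n/2}e^{-c_2|x-y|^2/t}.
\end{equation}
See \cite{CK,GS} for the lower bound and \cite{EI,Mo} for the upper bounds.
These estimates concern only the Laplacian. On $\R^n$ they are read off from
the explicit kernel.

Put $\lambda_0=c_1/c_2>1$. For every $\lambda\ge\lambda_0$ there is a constant
$H_\lambda>0$ such that
\begin{equation}\label{D}
S(r)f\le H_\lambda\,S(\lambda r)f\qquad\text{for all }r>0\text{ and }f\ge0 .
\end{equation}
Indeed, for $r\le1/\lambda$, \eqref{G} gives
$K(r,x,y)\le C_0^2\lambda^{n/2}K(\lambda r,x,y)$. For $r>1/\lambda$, both
kernels are averages of values of $K(1/\lambda,\cdot,\cdot)$ by the semigroup
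law, so they lie between two fixed positive constants.

We use Duhamel's formula in the following form. If $\theta>0$ is a constant
and $z\in C^{2,1}(\Ob\times[t-s,t])$ satisfies $\partial_\nu z=0$, then
\begin{equation}\label{Du}
z(t)=S(\theta s)z(t-s)+\int_0^sS(\theta r)\,(z_t-\theta\Delta z)(t-r)\,dr .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose that $T=\tm<\infty$. We show that $u$ and $v$ are bounded, which
contradicts the local theory. After moving the time origin forward, we may
assume that $u,v\in C^{2,1}(\Ob\times[0,T))$. Inequalities between functions
are pointwise on $\Ob$. Constants $C$ may depend on $\Omega$, $\gamma$, $T$ and
the data, but on nothing else. Put
\[
a=\gamma(v),\qquad M=\|u_0\|_\infty,\qquad U(t)=\int_0^t(au)(\sigma)\,d\sigma .
\]
Then $U(0)=0$, $U$ is nondecreasing in $t$, and $\partial_\nu U=0$. Integrating
the equation $u_t=\Delta(au)$ in time gives $\Delta U=u-u_0$. Hence, for every
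constant $\theta$,
\begin{equation}\label{U}
U_t-\theta\Delta U=(a-\theta)u+\theta u_0 .
\end{equation}
The equation for $v$ gives, for $0\le s\le t<T$,
\begin{equation}\label{v}
v(t)=e^{-s}S(s)v(t-s)+R(t,s),\qquad
R(t,s):=\int_0^se^{-r}S(r)u(t-r)\,dr\ge0 .
\end{equation}

\subsection*{Step 1. The signal $v$ is bounded}

Let $b=\max\{\lambda_0,\,1+\sup\gamma\}$. By \eqref{U},
$U_t-b\Delta U\le-u+bM$. By \eqref{D},
$R(t,s)\le H_b\int_0^sS(br)u(t-r)\,dr$. So \eqref{Du} with $z=U$ and
$\theta=b$ gives
\begin{equation}\label{A}
U(t)+H_b^{-1}R(t,s)\le S(bs)U(t-s)+bMs\qquad(0\le s\le t<T).
\end{equation}
Taking $s=t$, we obtain
\begin{equation}\label{bd}
0\le U(t)\le bMt,\qquad 0\le v(t)\le\|v_0\|_\infty+H_b\,bMt .
\end{equation}
Thus $a\ge\delta$ on $\Ob\times[0,T)$ for some $\delta\in(0,1]$. Then
$U_t-\delta\Delta U\ge0$ by \eqref{U}, and \eqref{Du} gives
\begin{equation}\label{B}
U(t)\ge S(\delta s)U(t-s)\qquad(0\le s\le t<T).
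\end{equation}

\subsection*{Step 2. The density $u$ does not concentrate}

We claim that, for some $\alpha\in(0,1)$,
\begin{equation}\label{m}
m(s):=\sup_{0\le t<T}\Bigl\|\int_0^sS(r)u(t)\,dr\Bigr\|_\infty\le Cs^\alpha
\qquad\text{for }0<s\le bT .
\end{equation}
Since $\Delta U=u-u_0$, we have
\begin{equation}\label{F}
S(\sigma')U(t)-S(\sigma)U(t)=\int_\sigma^{\sigma'}S(r)\bigl(u(t)-u_0\bigr)\,dr
\qquad(0\le\sigma\le\sigma').
\end{equation}
In particular, for $s>0$ and $0\le t<T$,
\[
I:=\int_0^sS(r)u(t)\,dr\le S(s)U(t)-U(t)+Ms .
\]
By \eqref{bd}, the nondecreasing function $m$ is therefore finite on
$(0,\infty)$, and $I\le(b+1)Ms$ if $t<s$. If $t\ge s$, we estimate $S(s)U(t)$
by \eqref{A} and $-U(t)$ by \eqref{B}, and then use \eqref{F}:
\[
I\le S((b+1)s)U(t-s)-S(\delta s)U(t-s)+(b+1)Ms\le J+(b+1)Ms,
\]
where
\[
J:=\int_{\delta s}^{(b+1)s}S(r)u(t-s)\,dr .
\]
The interval of integration now stays away from $r=0$, so \eqref{D} can move
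it to an adjacent interval. With $\lambda=(b+1)/\delta\ge\lambda_0$ and
$L=\lambda(b+1)>1$,
\begin{equation}\label{hole}
J\le H_\lambda\int_{\delta s}^{(b+1)s}S(\lambda r)u(t-s)\,dr
=\frac{H_\lambda}{\lambda}\int_{(b+1)s}^{Ls}S(r)u(t-s)\,dr
\le\frac{H_\lambda}{\lambda}\bigl(m(Ls)-J\bigr).
\end{equation}
Hence $J\le q\,m(Ls)$ with $q=H_\lambda/(H_\lambda+\lambda)<1$. We conclude that
\[
m(s)\le q\,m(Ls)+(b+1)Ms\qquad\text{for all }s>0 .
\]
Choose $\alpha\in(0,1)$ with $qL^\alpha<1$. The numbers
$y_k=L^{k\alpha}m(L^{-k})$ satisfy $y_k\le qL^\alpha y_{k-1}+(b+1)M$ for
$k\ge1$, so they are bounded. Since $m$ is finite and nondecreasing, \eqref{m}
follows.

\subsection*{Step 3. The signal $v$ is H\"older continuous}

By \eqref{A}, the inequality $U(t)\ge U(t-s)$, \eqref{F} and \eqref{m},
\begin{equation}\label{R}
0\le R(t,s)\le H_b\bigl(m(bs)+bMs\bigr)\le Cs^\alpha\qquad(0<s\le t<T).
\end{equation}
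Take distinct points $(x,t),(x',t')\in\Ob\times[T/2,T)$ with $t\le t'$. Put
$d=|x-x'|+|t-t'|$ and $s=\sqrt d$. Suppose first that
$s\le\frac12\min\{1,T\}$. Then $s':=s+t'-t$ lies in $[s,2s]\subset[s,1]$.
Apply \eqref{v} to $(t,s)$ and to $(t',s')$. Both formulas start from the same
function $f=v(t-s)$, which is bounded by \eqref{bd}. By \eqref{G}, the map
$(y,\sigma)\mapsto e^{-\sigma}(S(\sigma)f)(y)$ is Lipschitz on $\Ob\times[s,1]$
with constant $C/s$. Together with \eqref{R}, this gives
\[
|v(x,t)-v(x',t')|\le Cd/s+Cs^\alpha\le Cd^{\alpha/2}.
\]
For larger $s$ the bound $Cd^{\alpha/2}$ holds because $v$ is bounded. Since
$\gamma$ is Lipschitz on the range of $v$,
\begin{equation}\label{H}
|a(x,t)-a(x',t')|\le C\bigl(|x-x'|+|t-t'|\bigr)^{\alpha/2}
\qquad\text{on }\Ob\times[T/2,T).
\end{equation}

\subsection*{Step 4. The density $u$ is bounded}

Let $t_0\in[T/2,T)$ satisfy $b(T-t_0)\le1$, and put
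$N(t)=\max_{\Ob\times[t_0,t]}u$. Fix $(x,t)\in\Ob\times(t_0,T)$. Let
$\theta=a(x,t)\in[\delta,b]$ and $g=(a-\theta)u$. Then
$u_t-\theta\Delta u=\Delta g$. Since $\partial_\nu g=0$, we have
$S(\theta r)\Delta g=\Delta S(\theta r)g$, and $\Delta S(\theta r)$ has kernel
$(\partial_tK)(\theta r,\cdot,\cdot)$. So \eqref{Du} gives
\[
u(x,t)\le\|u(t_0)\|_\infty+
\int_0^{t-t_0}\!\!\io|(\partial_tK)(\theta r,x,y)|\,|g(y,t-r)|\,dy\,dr .
\]
By \eqref{G} and \eqref{H}, the inner integral is at most
\[
CN(t)\,r^{-1-n/2}\int_{\R^n}e^{-c_2|\xi|^2/(br)}(|\xi|+r)^{\alpha/2}\,d\xi
\le CN(t)\,r^{\alpha/4-1}.
\]
We integrate in $r$ and take the supremum over points of $\Ob\times[t_0,t]$.
As $N$ is nondecreasing, this yields
\[
N(t)\le\|u(t_0)\|_\infty+C(T-t_0)^{\alpha/4}N(t)\qquad(t_0\le t<T),
\]
with $C$ independent of $t_0$. Choose $t_0$ so close to $T$ that
$C(T-t_0)^{\alpha/4}\le\frac12$. Then $N(t)\le2\|u(t_0)\|_\infty$ for all
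$t\in[t_0,T)$.

Thus $u$ and $v$ are both bounded on $\Ob\times[0,T)$. This contradiction
proves that $\tm=\infty$. \qed

\begin{remark}
Theorem~\ref{main} also holds when the second equation is
$\tau v_t=\Delta v-v+u$ with any $\tau>0$, since rescaling time only replaces
$\gamma$ by $\tau\gamma$.
\end{remark}

\appendix
\section{Blow-up in infinite time}

Fujie and Senba deduce the following from global existence
\cite[Theorem 1.2]{FS}. The deduction is Winkler's energy argument \cite{Win},
and we claim no novelty for it. We include it so that both theorems of
\cite{FS} are proved here.

\begin{theorem}
Let $n\ge3$, $\Omega=B_\rho(0)$ and $\gamma(s)=e^{-s}$. For every $\mu>0$ there
are radial data satisfying \eqref{ini} and $\io u_0=\mu$ whose global solution
satisfies $\limsup_{t\to\infty}(\|u(t)\|_\infty+\|v(t)\|_\infty)=\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal F(u,v)=\io\bigl(u\log u-uv+\frac12v^2+\frac12|\nabla v|^2\bigr)$.
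Along a solution, $\io u$ is constant, $\mathcal F$ is continuous on
$[0,\infty)$, and integration by parts gives
\[
\frac{d}{dt}\mathcal F(u,v)
=-\io v_t^2-4\io\bigl|\nabla\sqrt{ue^{-v}}\bigr|^2\qquad(t>0).
\]
Suppose that radial data of mass $\mu$ produce a bounded solution. This
solution is radial by uniqueness. Also $\mathcal F$ is bounded below along it,
and $v(t)$ is bounded in $H^1(\Omega)$. So both integrals on the right tend to
zero along some sequence $t_k\to\infty$. Along a subsequence, $v(t_k)\to V$
weakly in $H^1$ and a.e., and, by Poincar\'e's inequality, $(ue^{-v})(t_k)$
tends a.e.\ to a constant $\kappa$. Put $W=\kappa e^V$. Dominated convergence
and weak lower semicontinuity give
\[
-\Delta V+V=W,\qquad\partial_\nu V=0,\qquad\io V=\io W=\mu,\qquad
\mathcal F(W,V)\le\mathcal F(u_0,v_0).
\]
The function $V\ge0$ is bounded, hence smooth by elliptic regularity. It is
radial, so $\nabla V=0$ on $\partial\Omega$. Multiply its equation by
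$x\cdot\nabla V$, integrate, and use $W\nabla V=\nabla W$:
\[
\frac{n-2}2\io|\nabla V|^2+\frac n2\io V^2
=n\mu+\rho\int_{\partial\Omega}\Bigl(\frac{V^2}2-W\Bigr)
\le n\mu+\frac14\io|\nabla V|^2+C(n,\rho)\mu^2 .
\]
The last step uses the trace inequality
$\int_{\partial\Omega}V^2\le\eta\io|\nabla V|^2+C_\eta\|V\|_{L^1}^2$, valid for
every $\eta>0$. Since $n\ge3$, we get $\|V\|_{H^1}\le C(n,\rho,\mu)$. As
$\io WV=\|V\|_{H^1}^2$,
\begin{equation}\label{low}
\mathcal F(u_0,v_0)\ge\mathcal F(W,V)=\io W\log W-\tfrac12\|V\|_{H^1}^2
\ge-C(n,\rho,\mu).
\end{equation}

Now fix a radial $\phi\in C_c^\infty(\Omega)$ with $\phi\ge0$ and $\io\phi=1$.
For $0<\varepsilon<1$ let $u_0=\mu\varepsilon^{-n}\phi(x/\varepsilon)$ and
$v_0=\varepsilon^{-1/2}\phi(x/\varepsilon)$. Then
$\|v_0\|_{H^1}^2=O(\varepsilon^{n-3})$, so
\[
\mathcal F(u_0,v_0)
=n\mu\log\frac1\varepsilon-\mu\varepsilon^{-1/2}\io\phi^2+O(1)\to-\infty
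\qquad(\varepsilon\to0).
\]
For small $\varepsilon$ this violates \eqref{low}. The corresponding solution,
which is global by Theorem~\ref{main}, is therefore unbounded.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and
parabolic boundary value problems, in \emph{Function Spaces, Differential
Operators and Nonlinear Analysis}, Teubner-Texte Math. 133 (1993), 9--126.

\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert, Global strong
solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion
system in three dimensions and parabolic regularisation for increasing
functions, arXiv:2503.08186.

\bibitem{CK} M. Choulli and L. Kayser, Gaussian lower bound for the Neumann
Green function of a general parabolic operator, \emph{Positivity} 19 (2015),
625--646.

\bibitem{EI} S. D. Eidel'man and S. D. Ivasishen, Investigation of the Green
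matrix for a homogeneous parabolic boundary value problem, \emph{Trans. Moscow
Math. Soc.} 23 (1970), 179--242.

\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions
to quadratic systems with mass control in arbitrary dimensions, \emph{Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

\bibitem{FJ} K. Fujie and J. Jiang, Comparison methods for a
Keller--Segel-type model of pattern formations with density-suppressed
motilities, \emph{Calc. Var. Partial Differential Equations} 60 (2021), 92.

\bibitem{FS} K. Fujie and T. Senba, Global existence and infinite time blow-up
of classical solutions to chemotaxis systems of local sensing in higher
dimensions, \emph{Nonlinear Anal.} 222 (2022), 112987.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat
Kernels in Inner Uniform Domains}, Ast\'erisque 336 (2011).

\bibitem{JL} J. Jiang and Ph. Lauren\c{c}ot, Global boundedness induced by
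asymptotically non-degenerate motility in a fully parabolic chemotaxis model
with local sensing, arXiv:2411.11430.

\bibitem{JLZ} J. Jiang, Ph. Lauren\c{c}ot and Y. Zhang, Global existence,
uniform boundedness, and stabilization in a chemotaxis system with
density-suppressed motility and nutrient consumption, \emph{Comm. Partial
Differential Equations} 47 (2022), 1024--1069.

\bibitem{MP} R. H. Martin and M. Pierre, Nonlinear reaction-diffusion systems,
in \emph{Nonlinear Equations in the Applied Sciences}, Academic Press, 1992,
363--398.

\bibitem{Mo} X. Mora, Semilinear parabolic problems define semiflows on $C^k$
spaces, \emph{Trans. Amer. Math. Soc.} 278 (1983), 21--55.

\bibitem{SJ} Y. Sun and J. Jiang, On a Keller--Segel system with
density-suppressed motility, indirect signal production, and external sources,
arXiv:2604.00378.

\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic
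systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\bibitem{Win} M. Winkler, Aggregation vs.\ global diffusive behavior in the
higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248
(2010), 2889--2905.

\bibitem{XJ} Y. Xiao and J. Jiang, Global existence and uniform boundedness in
a fully parabolic Keller--Segel system with non-monotonic signal-dependent
motility, \emph{J. Differential Equations} 354 (2023), 403--429.

\end{thebibliography}
\end{document}
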